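# A short proof of the Chen–Reissig theorems on critical semilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_{tt}-\Delta u=|u|^p\mu(|u|)$, where $p$ is the Strauss exponent. We prove the blow-up theorem of Chen and Reissig by reducing it, through one Hardy-type inequality, to the differential inequality $tZ'\ge c\,\mu(t^{-n})^pZ^p$. The proof uses no iteration, slicing or convexity. It works in every dimension $n\ge2$ for every nondecreasing $\mu$ with $\int_0^1\mu(\tau)^p\,d\tau/\tau=\infty$, so it also proves the blow-up half of a conjecture of Wang and Zhang. We include a short proof of the companion global existence theorem in three dimensions.

## 1. Introduction

Let $n\ge2$, and let $p$ be the positive root of $(n-1)p^2-(n+1)p-2=0$. Consider

$$
u_{tt}-\Delta u=F(u):=|u|^p\mu(|u|),\qquad u(0)=\varepsilon f,\quad u_t(0)=\varepsilon g, \tag{1}
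$$

where $\mu:[0,\infty)\to[0,\infty)$ is nondecreasing. We call $\mu$ a *modulus of continuity* if it is also continuous and concave with $\mu(0)=0$. Put

$$
D(\mu)=\int_0^1\mu(\tau)^p\,\frac{d\tau}{\tau}.
$$

The data are always supported in $B_R=\{|x|\le R\}$, with $R>0$.

An *energy solution* on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ with the given data such that $F(u)\in L^1_{\rm loc}([0,T)\times\mathbb R^n)$ and

$$
\int u_t\phi\,dx\,\Big|_0^t+\int_0^t\!\!\int(\nabla u\cdot\nabla\phi-u_s\phi_s)\,dx\,ds=\int_0^t\!\!\int F(u)\phi\,dx\,ds \tag{2}
$$

for all $t<T$ and $\phi\in C_c^\infty([0,T)\times\mathbb R^n)$. Solutions are understood to propagate with finite speed, that is, $\operatorname{supp}u(t)\subset B_{t+R}$. This is the standard convention [4, 9], and Chen and Reissig use it in the same way (see the first line of the proof of [2, Proposition 3.1]).

### Known results

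For $\mu\equiv1$, blow-up is due to Schaeffer [5] when $n=2,3$, and to Yordanov–Zhang [9] and Zhou [10] when $n\ge4$. The sharp lifespan bound in high dimensions is due to Takamura–Wakasa [6]. Simpler proofs were given by Wakasa–Yordanov [7] and Ikeda–Sobajima–Wakasa [4].

Chen and Reissig [2, Theorems 2.1 and 2.2] proved the following for a modulus of continuity $\mu$.

* **(A) Blow-up.** Let $n\ge2$. Suppose that $\lim_{\tau\to0^+}\mu(\tau)(\log\frac1\tau)^{1/p}\in[c_l,\infty]$ for a sufficiently large $c_l$, and that $\tau\mu(|\tau|)^{1/p}$ is convex. Then energy solutions with nonnegative, nontrivial data blow up in finite time.
* **(B) Global existence.** Let $n=3$, and suppose that $\mu(\tau)(\log\frac1\tau)^{1/p}\le C(\log\log\frac1\tau)^{-1}$ near $0$. Then for radial $(f,g)\in C_c^2\times C_c^1$ and small $\varepsilon$ there is a unique global continuous radial mild solution.

Wang and Zhang [8] later identified $D(\mu)<\infty$ as the threshold when $n=3$ and $F\in C^2$. Their blow-up theorem assumes that $\tau\mu'(\tau)/\mu(\tau)\to0$ as $\tau\to0$, that $f=0$, and that $g\ge0$ is radial. They conjectured that the same threshold holds in every dimension.

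The blow-up proofs in [2] and [8] both build an infinite sequence of lower bounds by the slicing method of [1].

### Results

**Theorem 1.** *Let $n\ge2$ and let $\mu$ be nondecreasing. Let $f\in H^1$ and $g\in L^2$ be nonnegative and not both zero. If $0<\varepsilon\le1$ and (1) has an energy solution on $[0,T)$, where $1<T\le\infty$, then*

$$
\int_{1/T}^1\mu(\varepsilon\tau)^p\,\frac{d\tau}{\tau}\le C\varepsilon^{-p(p-1)}, \tag{3}
$$

*with $C$ independent of $\varepsilon$ and $T$. In particular, $T<\infty$ if $D(\mu)=\infty$.*

Since $f$ and $g$ may have any size, the condition $\varepsilon\le1$ is no restriction.

**Theorem 2.** *Let $n=3$, let $\mu$ be a modulus of continuity with $D(\mu)<\infty$, and let $(f,g)\in C_c^1\times C_c$. For small $\varepsilon$, problem (1) has a unique mild solution $u\in C([0,\infty)\times\mathbb R^3)$. It is radial if the data are radial.*

These theorems contain (A) and (B). In (A) we have $\mu(\tau)^p\ge c/\log\frac1\tau$ near $0$, so $D(\mu)=\infty$. In (B) we have $\mu(\tau)^p\le C(\log\frac1\tau)^{-1}(\log\log\frac1\tau)^{-p}$ near $0$, so $D(\mu)<\infty$ because $p>1$.

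### What is new

The main contribution is the proof of Theorem 1, which has three steps.

1. One linear inequality bounds $\|u(t)\|_{L^p}$ from below by the earlier values of $\int u\,dx$. It replaces the auxiliary kernels $\xi_q,\eta_q$, the iteration frame and the separate first lower bound of [2, 7].
2. The pointwise inequality $F(u)\ge\mu(\delta)(|u|^p-\delta^p)$ handles $\mu$. It replaces the convexity used in [2] and the slow variation used in [8].
3. A time average satisfies a separable first-order differential inequality. This replaces iteration and slicing.

The proof also needs none of the other tools used for $\mu\equiv1$: the hypergeometric test functions of [4, 10], or the Radon transform, maximal function and second-order ODE lemma of [9].

Theorem 1 is stronger than the earlier statements as well. It allows any $c_l>0$ in (A), which was left open in [2], and it gives the blow-up half of the Wang–Zhang conjecture for all $n\ge2$. In the setting of [8, Theorem 1.2], the integral in (3), taken at the lifespan, was known to lie between $c\varepsilon^{-p(p-1)}$ and $C\varepsilon^{-p(p-1)-\delta}$ for any $\delta>0$ and small $\varepsilon$. Thus (3) removes the loss $\delta$ and is sharp there.

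Several ingredients come from earlier work. The function $\Phi$ below is from [9], and its dilates were used in [7]. Lemma 3 is a relative of the Radon transform estimates in [9]. Cut-offs raised to the power $2p/(p-1)$ are standard in the test function method; see [4].

Theorem 2 is essentially [8, Theorem 1.1], stated under regularity assumptions that cover (B). We use the weight from [8], which refines that of John [3]. The simplification in this part is modest: one elementary inequality replaces the decompositions into space-time zones in [2, 8].

## 2. Proof of Theorem 1

Positive constants $c,C$ are independent of $\varepsilon$, $T$ and the running variables. Put

$$
m=\frac{n-1}{2},\qquad \gamma=m+1-\frac1p>0 .
$$

The equation defining $p$ is equivalent to

$$
m(2-p)=\gamma-2. \tag{4}
$$

By the support property, we may use any $\varphi=\varphi(x)\in C^\infty(\mathbb R^n)$ in (2), after multiplying it by a cut-off. Hence $\int u\varphi\,dx$ is $C^1$ in time, its derivative is locally absolutely continuous, and

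$$
\frac{d^2}{dt^2}\int u\varphi\,dx=\int u\,\Delta\varphi\,dx+\int F(u)\varphi\,dx\quad\text{for a.e. }t. \tag{5}
$$

Define

$$
H(t)=\int u(t,x)\,dx,\qquad Y(t)=\int_1^t\Big(\frac{H(a)}{a^{m+1}}\Big)^p\,da .
$$

Taking $\varphi=1$ gives $H''=\int F(u)\,dx\ge0$. Therefore $H,H'\ge0$, and $H(a)\ge\varepsilon\int(f+g)\,dx$ for $a\ge1$. It follows that

$$
tY'(t)=\big(t^{-\gamma}H(t)\big)^p,\qquad Y(t)\ge c\varepsilon^p\quad\text{for }2\le t<T. \tag{6}
$$

### Step 1. A linear inequality

**Lemma 3.** *For $1\le t<T$,*

$$
\int|u(t,x)|^p\,dx\ \ge\ c\,t^{m(2-p)}\,Y(t).
$$

*Proof.* Let $\Phi(x)$ be the mean of $\cosh(x\cdot\omega)$ over $\omega\in S^{n-1}$. Then $\Delta\Phi=\Phi$ and

$$
1\le\Phi(x)\le C(1+|x|)^{-m}e^{|x|}. \tag{7}
$$

The upper bound is clear for $|x|\le1$. For $r=|x|\ge1$ it follows from

$$
\Phi(x)=c_n\int_0^\pi e^{r\cos\theta}\sin^{n-2}\theta\,d\theta\le c_ne^r\int_0^\infty e^{-2r\theta^2/\pi^2}\theta^{n-2}\,d\theta=Cr^{-m}e^r .
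$$

Fix $1\le a\le t$, and let $P(s)=\int u(s,x)\Phi(x/a)\,dx$. By (5) and $\Phi\ge1$,

$$
P''-a^{-2}P\ge H''\ge0,\qquad P(0)\ge H(0),\qquad P'(0)\ge H'(0).
$$

We have $\cosh(t/a)\ge e^{t/a-1}$. Since $\sinh(y+z)\ge e^y\sinh z\ge e^yz$ for $y,z\ge0$, we also have $a\sinh\frac{t-s}{a}\ge e^{t/a-1}(a-s)$ for $0\le s\le a$. Variation of constants and Taylor's formula now give

$$
\begin{aligned}
P(t)&\ge H(0)\cosh\frac ta+H'(0)\,a\sinh\frac ta+\int_0^a a\sinh\frac{t-s}{a}\,H''(s)\,ds\\
&\ge e^{t/a-1}\Big(H(0)+aH'(0)+\int_0^a(a-s)H''(s)\,ds\Big)=e^{t/a-1}H(a).
\end{aligned} \tag{8}
$$

Next we bound $P(t)$ from above. For $x\in B_{t+R}$, write $|x|=t+R-az$ with $z\ge0$. Then $t/a\le(1+|x|/a)(1+z)$ and $(|x|-t)/a\le R-z$. So (7) yields

$$
e^{-t/a}\Phi(x/a)\le C\,(a/t)^m(1+z)^me^{-z}. \tag{9}
$$

Let $U(\rho)=\int_{|x|=t+R-\rho}|u(t,x)|\,dS$ for $0<\rho<t+R$, and let $U(\rho)=0$ for $\rho\ge t+R$. By (8), (9) and polar coordinates,

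$$
\frac{H(a)}{a^{m+1}}\le Ct^{-m}\int_0^\infty U(az)\,(1+z)^me^{-z}\,dz .
$$

Take the $L^p$ norm over $a\in(1,t)$ and apply Minkowski's integral inequality, as in the usual proof of Hardy's inequality:

$$
Y(t)^{1/p}\le Ct^{-m}\,\|U\|_{L^p(0,\infty)}\int_0^\infty z^{-1/p}(1+z)^me^{-z}\,dz .
$$

The last integral is finite because $p>1$. Each sphere in the definition of $U$ has area at most $Ct^{2m}$, so Hölder's inequality gives $\|U\|_{L^p}^p\le Ct^{2m(p-1)}\|u(t)\|_{L^p}^p$. Hence $Y(t)\le Ct^{m(p-2)}\|u(t)\|_{L^p}^p$. ∎

### Step 2. Truncation

For every $\delta>0$,

$$
F(u)\ge\mu(\delta)\,(|u|^p-\delta^p).
$$

Indeed, the right side is nonpositive when $|u|\le\delta$, and $\mu(|u|)\ge\mu(\delta)$ otherwise.

Take $\delta=\varepsilon t^{-n}$, integrate over $B_{t+R}$, and use Lemma 3:

$$
H''(t)\ge\mu(\varepsilon t^{-n})\Big(c\,t^{m(2-p)}Y(t)-C\varepsilon^pt^{n-np}\Big).
$$

Here $Y(t)\ge c\varepsilon^p$ by (6), and $n-np-m(2-p)=1-(m+1)p<0$. So the second term is at most half the first once $t\ge t_0$, for some $t_0\ge2$ independent of $\varepsilon$ and $T$. Using (4), we obtain

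$$
H''(t)\ge c\,\mu(\varepsilon t^{-n})\,t^{\gamma-2}\,Y(t)\qquad\text{for a.e. }t\in(t_0,T). \tag{10}
$$

### Step 3. A first-order inequality

Suppose that $T>2t_0$. Let $k=2p/(p-1)$, so that $k>2$ and $(k-2)p=k$. For $2t_0\le t<T$, put

$$
Z(t)=\int_{1/2}^1Y(\sigma t)(1-\sigma)^k\,d\sigma .
$$

By (6), $Z\ge c\varepsilon^p$. By (6) and Hölder's inequality,

$$
tZ'(t)=\int_{1/2}^1\Big(\frac{H(\sigma t)}{(\sigma t)^{\gamma}}\Big)^p(1-\sigma)^k\,d\sigma\ \ge\ \Big(t^{-\gamma}\int_{1/2}^1H(\sigma t)(1-\sigma)^{k-2}\,d\sigma\Big)^p .
$$

Integrate by parts twice in the last integral. The boundary terms vanish at $\sigma=1$, and they are nonnegative at $\sigma=\frac12$ because $H,H'\ge0$. By (10) and the monotonicity of $\mu$,

$$
\int_{1/2}^1H(\sigma t)(1-\sigma)^{k-2}\,d\sigma\ \ge\ \frac{t^2}{k(k-1)}\int_{1/2}^1H''(\sigma t)(1-\sigma)^k\,d\sigma\ \ge\ c\,t^\gamma\mu(\varepsilon t^{-n})\,Z(t).
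$$

Therefore

$$
tZ'(t)\ge c\,\mu(\varepsilon t^{-n})^p\,Z(t)^p .
$$

Divide by $tZ^p$ and integrate:

$$
\int_{2t_0}^T\mu(\varepsilon t^{-n})^p\,\frac{dt}{t}\le C\,Z(2t_0)^{1-p}\le C\varepsilon^{-p(p-1)} .
$$

The integral of the same function over $(1,2t_0)$ is at most $\mu(1)^p\log(2t_0)$. So, whether or not $T>2t_0$,

$$
\int_{1/T}^1\mu(\varepsilon\tau)^p\,\frac{d\tau}{\tau}\le\int_{T^{-n}}^1\mu(\varepsilon\tau)^p\,\frac{d\tau}{\tau}=n\int_1^T\mu(\varepsilon t^{-n})^p\,\frac{dt}{t}\le C\varepsilon^{-p(p-1)} .
$$

This is (3). If $T=\infty$, it forces $D(\mu)<\infty$. ∎

## 3. Proof of Theorem 2

Now $n=3$, so $p-2=1/p$. Let $d\omega$ be normalized surface measure on $S^2$. A *mild solution* is a solution of $u=\varepsilon v+LF(u)$, where $v$ and $L$ are given by Kirchhoff's formula:

$$
v(t,x)=\int_{S^2}(f+t\,\omega\cdot\nabla f+tg)(x+t\omega)\,d\omega,
$$

$$
Lh(t,x)=\int_0^t(t-s)\int_{S^2}h\big(s,x+(t-s)\omega\big)\,d\omega\,ds .
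$$

The operator $L$ preserves positivity and continuity. For radial $h$ and $r=|x|>0$ it takes the familiar form

$$
Lh(t,r)=\frac1{2r}\int_0^t\int_{|t-s-r|}^{t-s+r}\lambda\,h(s,\lambda)\,d\lambda\,ds . \tag{11}
$$

For radial functions this is the notion of solution used in (B).

The case $\mu\equiv0$ is trivial. Otherwise $\mu>0$ on $(0,\infty)$, by concavity and monotonicity. Put $\alpha=t+R+1-r$ and $\beta=t+R+1+r$, and define

$$
W=\beta^{-1}\alpha^{-1/p}\mu(1/\alpha)\quad\text{if }\alpha\ge1,\qquad W=0\quad\text{if }\alpha<1 .
$$

Let $X$ be the Banach space of continuous functions $u$ on $[0,\infty)\times\mathbb R^3$ with $|u|\le MW$ for some $M$. The norm $\|u\|$ is the least such $M$.

**The free wave belongs to $X$.** The function $v$ is continuous and vanishes unless $|t-r|\le R$. A sphere meets $B_R$ in area at most $CR^2$, so $|v|\le C/(1+t)$. Where $|t-r|\le R$, we have $1\le\alpha\le2R+1$ and $\beta\le2t+2R+1$, so $W\ge c/(1+t)$. Thus $v\in X$.

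**The weighted estimate.** We claim that, for $r>0$,

$$
L\big(W^p\mu(1/\beta)\big)\le\tfrac p4\,D(\mu)\,W . \tag{12}
$$

Both sides vanish where $\alpha<1$, so let $\alpha\ge1$. In (11), change variables to $\alpha'=s+R+1-\lambda$ and $\beta'=s+R+1+\lambda$. Then $d\lambda\,ds=\frac12\,d\alpha'd\beta'$. Wherever the integrand is nonzero, we have $\alpha'\ge1$, $\alpha\le\beta'\le\beta$ and $\lambda\le\beta'/2$. Since $1-p=-1-1/p$, the left side of (12) is at most

$$
\frac{\mu(1/\alpha)}{8r}\int_1^\infty\mu(1/\alpha')^p\,\frac{d\alpha'}{\alpha'}\int_\alpha^\beta(\beta')^{-1-1/p}\,d\beta'
=\frac{pD(\mu)}{8r}\,\mu(1/\alpha)\,\alpha^{-1/p}\Big(1-(\alpha/\beta)^{1/p}\Big).
$$

Now $1-(\alpha/\beta)^{1/p}\le1-\alpha/\beta=2r/\beta$, which proves (12).

**Contraction.** For $0\le b<a$, concavity gives $\mu(b)\ge(b/a)\mu(a)$. Hence

$$
0\le F(a)-F(b)\le F(a)\big(1-(b/a)^{p+1}\big)\le(p+1)\,a^{p-1}\mu(a)\,(a-b). \tag{13}
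$$

Suppose that $\|u\|,\|\tilde u\|\le\eta\le1/\mu(1)$. Then $|u|,|\tilde u|\le\eta W\le1/\beta$. Since $F$ is even, (13) gives

$$
|F(u)-F(\tilde u)|\le(p+1)\,\eta^{p-1}\,\|u-\tilde u\|\,W^p\mu(1/\beta).
$$

By (12), and by continuity at $r=0$, we can fix $\eta>0$ so small that

$$
\|LF(u)-LF(\tilde u)\|\le\tfrac12\|u-\tilde u\| .
$$

If $\varepsilon\|v\|\le\eta/2$, the map $u\mapsto\varepsilon v+LF(u)$ is then a contraction of the ball $\{\|u\|\le\eta\}$ into itself. Its fixed point is a global mild solution.

**Uniqueness.** Let $u,\tilde u$ be any two continuous mild solutions, and let $A>0$. By (13), $F$ is locally Lipschitz. So $d(t)=\max_{|x|\le A-t}|u-\tilde u|(t,x)$ satisfies $d(t)\le C_A\int_0^td(s)\,ds$ on $[0,A]$, and Gronwall's inequality gives $d=0$. As $A$ is arbitrary, $u=\tilde u$. By uniqueness and rotation invariance, radial data give a radial solution. ∎
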